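\documentclass[12pt,a4paper]{article}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\newcommand{\fb}{\bar{\bf 5}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Analytic bounds on nucleon decay via dimension-6 operators\\
in $E_6\times SU(2)_F\times U(1)_A$ SUSY GUT model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maekawa and Muramatsu studied the ratios
$R_1=\Gamma_{n\to\pi^0\nu^c}/\Gamma_{p\to\pi^0e^c}$ and
$R_2=\Gamma_{p\to K^0\mu^c}/\Gamma_{p\to\pi^0e^c}$ in the
$E_6\times SU(2)_F\times U(1)_A$ supersymmetric (SUSY) grand unified theory (GUT)
by generating real diagonalizing matrices at random.
We show that the Yukawa matrices of this model obey three further relations which are stable under
renormalization. They determine the right-handed down quark mixings, previously
treated as free, from the quark mass ratios and the CKM matrix.
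Keeping all CP phases, we obtain $0.40<R_1<0.77$, whereas the earlier model points were plotted over
$0.3\le R_1\le1.9$. The ratio
$\bar R_1=\Gamma_{n\to\pi^0\nu^c}/(\Gamma_{p\to\pi^0e^c}+\Gamma_{p\to\pi^0\mu^c})$
satisfies $0.40<\bar R_1<0.50$ for all values of the remaining lepton mixings.
We also derive inequalities for identifying the unification group, which was previously done
statistically. When the $O(1)$ coefficients of the mixings are at most 2, $\bar R_1<0.251$ in $SU(5)$ and
$\bar R_1<0.68$ in $SO(10)$, with no exceptional points. The second inequality identifies
$E_6$ points which both earlier criteria miss.
\end{abstract}

\section{Introduction}
A GUT puts quarks and leptons into common multiplets, and its superheavy gauge bosons
make the nucleon unstable. The boson $X$ of $SU(5)$ is joined by $X'$ in $SO(10)$, and by $X'$ and $X''$ in
$E_6$. The branching ratios therefore carry information on the unification group \cite{Machacek}.
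This is especially relevant in SUSY GUTs with an anomalous $U(1)_A$ symmetry, where dimension-5
operators are suppressed and the three bosons can have similar masses \cite{MM1}.

The obstacle is that the widths depend on the matrices which diagonalize the Yukawa couplings.
Only two combinations of them, the Cabibbo-Kobayashi-Maskawa (CKM) and Maki-Nakagawa-Sakata matrices,
are measured. Maekawa and Muramatsu \cite{MM1,MM2} sampled the rest at random and calculated
\begin{equation}
R_1=\frac{\Gamma_{n\to\pi^0\nu^c}}{\Gamma_{p\to\pi^0e^c}},\qquad
R_2=\frac{\Gamma_{p\to K^0\mu^c}}{\Gamma_{p\to\pi^0e^c}}.
\end{equation}
Apart from rare points, they found $R_1<0.4$ in $SU(5)$, and $R_1<1$ and $R_2<0.3$ in $SO(10)$.
Such statements depend on the sampling. Their later scan \cite{MM3}, which added the modes
$\pi^0\mu^c$ and $K^0e^c$, moved the $SU(5)$ threshold to $0.5$.

In the model with the family symmetry $SU(2)_F$ \cite{IKMS,KM}, the Yukawa matrices have few
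parameters. Ref.~\cite{MM2} extracted nine relations among the mixing angles, set the others aside as
scale dependent, and scanned six real parameters. Three of these are the
angles of the right-handed down quark matrix $R_d$, which controls the contributions of $X'$ and $X''$.

Analytic results are known in simpler settings. The sum over neutrino flavors gives clean
tests of $SU(5)$, and of $SO(10)$ with symmetric Yukawa matrices \cite{FP}. The stability of such
predictions is discussed in Ref.~\cite{KoMa}. For flipped $SU(5)$, where a single boson contributes,
Hamaguchi, Hor, Nagata and Takahashi \cite{HHNT} added the positron and antimuon widths and used
unitarity. In terms of
\begin{equation}
\bar R_1=\frac{\Gamma_{n\to\pi^0\nu^c}}{\Gamma_{p\to\pi^0e^c}+\Gamma_{p\to\pi^0\mu^c}},\qquad
\bar R_2=\frac{\Gamma_{p\to K^0e^c}+\Gamma_{p\to K^0\mu^c}}{\Gamma_{p\to\pi^0e^c}+\Gamma_{p\to\pi^0\mu^c}},
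\end{equation}
their result is $\bar R_1\ge1/|V_{ud}|^2$. We borrow this flavor sum.

In this paper, we treat the interfering $X$, $X'$ and $X''$ exchanges without sampling.
We first show that $R_d$ is not free in the $E_6\times SU(2)_F$ model, and derive bounds on the
ratios which hold for complex Yukawa couplings. We then prove upper bounds on $\bar R_1$ in $SU(5)$ and
$SO(10)$. All numbers are evaluations of the formulas displayed below.

\section{$E_6\times SU(2)_F\times U(1)_A$ SUSY GUT model}
In this section we collect what we need from Refs.~\cite{MM1,MM2}.
Each matter field $\Psi_i({\bf 27})$, $i=1,2,3$, contains ${\bf 10}_i+\fb_i$ of $SU(5)$ in the
${\bf 16}$ of $SO(10)$, and $\fb'_i$ in the ${\bf 10}$ of $SO(10)$.
The pair $(\Psi_1,\Psi_2)$ is an $SU(2)_F$ doublet. The light $\fb$ fields are mainly
$(\fb_1,\fb_1',\fb_2)$.

The Yukawa matrices are given in Section 2 of Ref.~\cite{MM2} in terms of $\lambda=0.22$,
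$O(1)$ coefficients $a,b,c,d_q,d_5,d_l,f,g,f',g',\beta_H$, and phases $\rho,\delta$.
We rotate ${\bf 10}_2$ and ${\bf 10}_3$ by the angle $(b/a)\lambda^2$, which separates the top quark.
At leading order this subtracts $(b/a)\lambda^2$ times the third row from the second row of $Y_u$, $Y_d$ and
$Y_e^T$, and does the same to the columns of $Y_u$. With $y_c=(c-b^2/a)\lambda^4$, the result is
\begin{equation}
\frac{Y_u}{y_c}=\begin{pmatrix}0&q&0\\-q&1&0\\0&0&a/y_c\end{pmatrix},\quad
\frac{Y_d}{y_c}=\begin{pmatrix}y&\epsilon\sigma&q\\-q&\sigma&1\\-\epsilon\xi&\tau_d\xi&\xi\end{pmatrix},\quad
\frac{Y_e^T}{y_c}=\begin{pmatrix}y&0&-l\\l&\sigma&1\\0&\tau_e\xi&\xi\end{pmatrix}.
\label{eq:Y}
\end{equation}
The columns of the last two matrices refer to $(\fb_1,\fb_1',\fb_2)$, and
\begin{equation}
(q,\epsilon,l)=\Bigl(\frac{d_q}{3},\frac{2d_5}{3},d_l\Bigr)\frac{\lambda^5}{y_c},\quad
\sigma=\Bigl(f'-\frac{bg'}{a}\Bigr)\frac{\beta_He^{i(\rho-\delta)}\lambda^{4.5}}{y_c},\quad
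\xi=\frac{(bg-af)\lambda^2}{g\,y_c}.
\end{equation}
We do not need the expressions for $y=O(\lambda^2)$, $\tau_d$ and $\tau_e$.
We take $q>0$ by rephasing $\Psi_1$, and allow the other parameters in $Y_d$ and $Y_e$ to be complex.

The diagonalizing matrices are defined so that $L_\psi^TY_\psi R_\psi$ is diagonal.
Two consequences of Eq.~(\ref{eq:Y}) were already used in Ref.~\cite{MM2}. One is
$(L_e)_{13}=0$. The other is that the first two columns of $L_u$ and of $R_u$ are, respectively,
\begin{equation}
\begin{aligned}
\bm u&=(\cos\vartheta,-\sin\vartheta,0),&\bm c&=(\sin\vartheta,\cos\vartheta,0),\\
\bm w&=(\cos\vartheta,\sin\vartheta,0),&\bm w'&=(-\sin\vartheta,\cos\vartheta,0),
\end{aligned}
\label{eq:up}
\end{equation}
where $\tan^2\vartheta=m_u/m_c=0.0021$.

The gauge bosons induce the interactions \cite{MM1,MM3}
\begin{align}
{\cal L}=\frac{g_{GUT}^2}{M_X^2}\Bigl\{&
(\overline{e^c_{Ri}}u_{Rj})\bigl[(\overline{u^c_{Lj}}d_{Li})+(\overline{u^c_{Li}}d_{Lj})\bigr]
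+(\overline{l^c_i}q_j)(\overline{u^c_{Rj}}d_{Ri})+(\overline{L^c_i}q_j)(\overline{u^c_{Rj}}D_{Ri})
\nonumber\\
&+\alpha(\overline{l^c_i}q_j)(\overline{u^c_{Ri}}d_{Rj})
+\beta(\overline{L^c_i}q_j)(\overline{u^c_{Ri}}D_{Rj})\Bigr\},
\label{eq:L}
\end{align}
where $L$ and $D$ come from $\fb'$. In terms of the vacuum expectation values (VEVs) of the GUT Higgs fields,
\begin{equation}
\alpha=\frac{M_X^2}{M_{X'}^2}=\frac{x^2}{x^2+v_c^2}\le1,\qquad
\beta=\frac{M_X^2}{M_{X''}^2}=\frac{x^2}{x^2/4+v_\phi^2}.
\end{equation}
The $SO(10)$ model has $\beta=0$, and the $SU(5)$ model has $\alpha=\beta=0$.
The VEVs $(x,v_c,v_\phi)=(10,0.5,5)\times10^{15}$~GeV of Ref.~\cite{MM2} give $\beta=2$ and
$\alpha=0.998$, which we round to 1.

Equation (\ref{eq:Y}) omits relative corrections of $O(\lambda^2)$ in each entry, and we work to
the same accuracy. As in Refs.~\cite{MM1,MM2}, we also neglect the muon mass in the widths and
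the superheavy admixtures in $(\fb_1,\fb_1',\fb_2)$. Our bounds are statements
within these approximations.

\section{Conditions for the diagonalizing matrices}
In this section we derive three relations for $Y_d$ and solve them for $R_d$.

We write the quark doublets in the basis $(\bm u,\bm c)$, and the $SU(2)_F$ doublet $(\fb_1,\fb_2)$ in the
basis $(\bm w,\bm w')$. Thus $\fb_1$ and $\fb_2$ are rotated together with the right-handed
\emph{up} quarks. At leading order, the first two rows $r_1,r_2$ of $Y_d$ become $r_1-qr_2$ and $r_2+qr_1$,
and the columns $c_1,c_3$ become $c_1+qc_3$ and $c_3-qc_1$. We obtain
\begin{equation}
\hat Y=y_c\begin{pmatrix}y+q^2&(\epsilon-q)\sigma&0\\0&\sigma&1\\
-(\epsilon-q)\xi&\tau_d\xi&\xi\end{pmatrix}.
\label{eq:Yhat}
\end{equation}
The terms dropped here, such as $q(y+q^2)$ in the two zeros, are of the order already omitted in
Eq.~(\ref{eq:Y}). Therefore
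\begin{equation}
\hat Y_{13}=0,\qquad \hat Y_{21}=0,\qquad \hat Y_{12}\hat Y_{33}+\hat Y_{22}\hat Y_{31}=0.
\label{eq:rel}
\end{equation}
The first relation is the cancellation in $V_{ub}$ found in Refs.~\cite{IKMS,KM}.

Let us show that Eq.~(\ref{eq:rel}) survives the running.
In a SUSY theory the Yukawa couplings run only through wave function factors.
In the basis of Eq.~(\ref{eq:Y}), the only $O(1)$ Yukawa coupling of the matter fields is
$\Psi_3\Psi_3\Phi$, where $\Phi$ is a Higgs ${\bf 27}$. The others are at most $O(\lambda^2)$.
Their effect is of order $\lambda^4\ln(M_X/m_t)/16\pi^2\sim10^{-3}$, which we neglect.
The large coupling and the gauge interactions respect $SU(2)_F$, whichever superheavy fields
are in the loop. They do not mix $\fb_1$ with $\fb_1'$, since these fields have different gauge charges
above $v_c$ and identical ones below it. Hence $\vartheta$ does not run, and
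\begin{equation}
\hat Y\to{\rm diag}(Z_q,Z_q,Z_q')\;\hat Y\;{\rm diag}(Z_d,Z_d',Z_d).
\end{equation}
The zeros remain zeros. Both terms of the third relation are multiplied by $Z_qZ_q'Z_dZ_d'$.
We can therefore impose Eq.~(\ref{eq:rel}) at low energy without knowing any of the $Z$'s.

Let $U_{jk}$ ($j=1,2,3$; $k=d,s,b$) be $R_d$ in the basis of Eq.~(\ref{eq:Yhat}). Then
$\hat Y=V^*mU^\dagger$, where $m\propto{\rm diag}(m_d,m_s,m_b)$. The matrix $V$ is the CKM matrix in the
standard convention, with its second row multiplied by an unknown phase $e^{i\varphi}$.
Because of the two zeros, the cofactor formula gives
\begin{equation}
(\hat Y^{-1})_{31}+(\hat Y^{-1})_{12}
=-\frac{\hat Y_{22}\hat Y_{31}+\hat Y_{12}\hat Y_{33}}{\det\hat Y}=0 .
\end{equation}
Since $\hat Y^{-1}=Um^{-1}V^T$, all three relations are linear in $U$:
\begin{align}
U_{3s}&=-k_1e^{-i\delta_{KM}}U_{3b}-k_3U_{3d},\label{eq:A}\\
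U_{1b}&=-k_2U_{1s}+k_4U_{1d},\label{eq:B}\\
U_{3d}&=t_Ce^{i\varphi}U_{1d}+\Delta,\qquad
\Delta=-\frac{m_d}{m_s}\bigl(t_CU_{3s}+e^{i\varphi}U_{1s}\bigr).\label{eq:C}
\end{align}
Here $s_C$, $c_C$ and $t_C$ are the sine, cosine and tangent of the Cabibbo angle $\theta_C$, and a term smaller than
$10^{-4}$ has been dropped from $\Delta$. We use the central values $s_C=0.225$, $|V_{cb}|=0.0418$, $|V_{ub}|=0.00373$,
$\delta_{KM}=65.7^\circ$ \cite{PDG}, $m_s/m_b=0.0185$ and $m_d/m_s=0.05$ \cite{mass}. They give
\begin{equation}
\begin{aligned}
k_1&=\frac{|V_{ub}|m_b}{s_Cm_s}=0.896,& k_2&=\frac{c_Cm_s}{|V_{cb}|m_b}=0.431,\\
k_3&=\frac{c_Cm_d}{s_Cm_s}=0.2165,& k_4&=\frac{s_Cm_d}{|V_{cb}|m_b}=0.005.
\end{aligned}
\end{equation}

For $m_d\to0$ the solution has a closed form. Put $p_j=|U_{jd}|^2$.
Then $p_3=t_C^2p_1$, and the normalization of the first and third rows gives
$|U_{1s}|^2=(1-p_1)/(1+k_2^2)$ and $|U_{3b}|^2=(1-p_3)/(1+k_1^2)$. The orthogonality of these rows becomes
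\begin{equation}
t_C^2p_1^2=\frac{|k_1e^{-i\delta_{KM}}+k_2|^2}{(1+k_1^2)(1+k_2^2)}\,(1-p_1)(1-t_C^2p_1).
\end{equation}
The only root in $[0,1]$ is $p_1=0.922$, and we obtain
\begin{equation}
|U|=\begin{pmatrix}0.960&0.256&0.111\\0.170&0.715&0.678\\0.222&0.651&0.726\end{pmatrix}
\qquad(m_d\to0).
\label{eq:U0}
\end{equation}
For the physical $m_d$, we show in Appendix~\ref{app:U} that solutions exist and that every solution satisfies
\begin{equation}
\begin{gathered}
|U_{1d}|\ge0.94,\qquad 0.12\le|U_{2d}|\le0.22,\qquad 0.19\le|U_{3d}|\le0.25,\\
0.20\le|U_{1s}|\le0.33,\qquad 0.61\le|U_{3s}|\le0.70,\qquad|\Delta|\le0.025.
\end{gathered}
\label{eq:Ubound}
\end{equation}
In Ref.~\cite{MM2}, each angle of $R_d$ was allowed to vary independently by a factor of four.

Small-angle expressions for $R_d$ in terms of the unknown $O(1)$ coefficients are listed in Ref.~\cite{MMS}.
The idea that a texture can tie a large right-handed $s$--$b$ mixing to measured quantities is familiar
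from $U(2)$ models \cite{U2}, whose textures differ from Eq.~(\ref{eq:Yhat}).

\section{Analytic calculation}
In this section we write the widths in a form independent of the flavor basis. We apply it
first to the $E_6\times SU(2)_F$ model and then to $SU(5)$ and $SO(10)$.

\subsection{Widths of the various decay modes}
Each mass eigenstate is a unit vector in flavor space. In the space of the ${\bf 10}_i$, let
$\bm u,\bm d,\bm s$ denote the left-handed quarks, $\bm w$ the field $u_R^c$, and $\bm\varepsilon_i$
the right-handed leptons ($i=e,\mu,\tau$). In the space of $(\fb_i,\fb_i')$, let
$\bm D_k=(\bm a_k,\bm a'_k)$ denote the right-handed down quarks and $\bm\ell_i$ the lepton doublets.
We write $\ip{\bm x}{\bm y}=\bm x^\dagger\bm y$ and $z_x=\ip{\bm w}{\bm x}$, and define
\begin{equation}
\bm g_k=z_u\bm k+z_k\bm u,\qquad
\bm v_{xk}=z_x^*\bm D_k+\alpha\ip{\bm x}{\bm a_k}(\bm w,0)+\beta\ip{\bm x}{\bm a'_k}(0,\bm w)
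\label{eq:gv}
\end{equation}
for $x=u,d$ and $k=d,s$. Contracting the flavor indices in Eq.~(\ref{eq:L}), we find, up to a common factor,
\begin{equation}
\begin{aligned}
\Gamma_{n\to\pi^0\nu^c}&=\textstyle\sum_i|\ip{\bm v_{dd}}{\bm\ell_i}|^2\equiv N,\\
\Gamma_{p\to\pi^0l_i^c}&=r^2|\ip{\bm\varepsilon_i}{\bm g_d}|^2+|\ip{\bm v_{ud}}{\bm\ell_i}|^2,\\
\Gamma_{p\to K^0l_i^c}&=\omega\bigl(r^2|\ip{\bm\varepsilon_i}{\bm g_s}|^2+|\ip{\bm v_{us}}{\bm\ell_i}|^2\bigr).
\end{aligned}
\label{eq:widths}
\end{equation}
The pion modes share one hadron matrix element by isospin and parity, so it cancels in $R_1$ and $\bar R_1$.
We keep the inputs of Ref.~\cite{MM1}. The ratio of renormalization factors is $r=3.6/3.4$, and
\begin{equation}
\omega=\Bigl(\frac{0.098}{0.103}\Bigr)^2\Bigl(\frac{m_p^2-m_K^2}{m_p^2-m_\pi^2}\Bigr)^2=0.488 .
\end{equation}
As a check, for $\bm w=\bm u=\bm d=(1,0,0)$ we have
$N=1+\alpha(2+\alpha)|(R_d)_{11}|^2+\beta(2+\beta)|(R_d)_{21}|^2$, which is Eq.~(9) of Ref.~\cite{MM3}.

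In all models considered here, the ${\bf 10}$ fields have CKM-like mixings with the third generation.
The $\bm\varepsilon_\tau$ component then contributes $O(\lambda^6)$ to $|\bm g_d|^2$ and $O(\lambda^4)$ to $|\bm g_s|^2$,
and we neglect it. Let $\Pi$ be the projector on the span of $\bm\ell_e$ and $\bm\ell_\mu$. Then
\begin{equation}
\bar R_1=\frac NG,\qquad \bar R_2=\omega\,\frac{r^2|\bm g_s|^2+|\Pi\bm v_{us}|^2}{G},\qquad
G=r^2|\bm g_d|^2+|\Pi\bm v_{ud}|^2 .
\label{eq:Rbar}
\end{equation}
The matrix $R_e$ has dropped out. Writing $\bm d=c_C\bm u+s_C\bm u'$ with $\bm u'\perp\bm u$, we have
\begin{equation}
|z_u\bm d-z_d\bm u|=s_C\,|z_u\bm u'-z_{u'}\bm u|\le s_C .
\label{eq:wedge}
\end{equation}
The parallelogram law then gives
\begin{equation}
|\bm g_d|^2\ge2|z_u|^2+2|z_d|^2-s_C^2 .
\label{eq:g}
\end{equation}
If $\bm w,\bm u,\bm d,\bm s$ lie in one plane, equality holds and
$|\bm g_d|^2+|\bm g_s|^2=1+4|z_u|^2$.

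\subsection{Bounds on $R_1$ and $R_2$ in $E_6\times SU(2)_F\times U(1)_A$}
Here $\bm d=c_C\bm u-s_Ce^{i\varphi}\bm c$. With $z'_x=\ip{\bm w'}{\bm x}$, Eq.~(\ref{eq:up}) gives
\begin{equation}
\begin{aligned}
z_u&=0.9958,& z_d&=0.9703-0.0206e^{i\varphi},\\
z_u'&=-0.0915,& z_d'&=-0.0891-0.2241e^{i\varphi}.
\end{aligned}
\end{equation}
We set $\alpha=1$ and use $\bm u+\bm w=(2\cos\vartheta,0,0)$. In the basis of Eq.~(\ref{eq:Yhat}),
the components of $\bm v_{xk}$ along the light fields are
\begin{equation}
\bm v_{xk}=\Bigl(2z_x^*U_{1k}+z_x'^*U_{3k},\ \
\bigl[z_x^*+\tfrac\beta2(z_x^*+\ip{\bm x}{\bm u})\bigr]U_{2k},\ \ z_x^*U_{3k}\Bigr).
\label{eq:v}
\end{equation}

We first take $\beta=2$ and put $\chi=\cos\varphi$. In what follows, $\pm$ denotes a bound on the
omitted terms and not a statistical error. By Eq.~(\ref{eq:C}), the first component of $\bm v_{dd}$ is
\begin{equation}
(1.8888-0.0412e^{-i\varphi}-0.0206e^{i\varphi})\,U_{1d}+z_d'^*\Delta .
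\end{equation}
Using Eq.~(\ref{eq:Ubound}) for $\Delta$, we obtain
\begin{equation}
N=(3.57-0.233\chi\pm0.04)\,p_1+(8.5\pm0.25)\,p_2+(0.94\pm0.05)\,p_3 .
\label{eq:N}
\end{equation}
Next we rotate $\bm v_{ud}$ back to the basis $(\fb_1,\fb_1',\fb_2)$:
\begin{equation}
\bm v_{ud}=(1.9895\,U_{1d}-0.1370\,U_{3d},\ \ 2.9916\,U_{2d},\ \ 0.0912\,U_{1d}+0.9906\,U_{3d}).
\label{eq:vud}
\end{equation}
Since $(L_e)_{13}=0$, the projector $\Pi$ keeps the whole first component, together with some part of the other two.
Hence, with the equality in Eq.~(\ref{eq:g}),
\begin{equation}
G=4.279-0.090\chi+(3.96-0.126\chi\pm0.02)\,p_1+T,\qquad 0\le T\le8.95\,p_2+0.115 .
\label{eq:G}
\end{equation}
The resulting bounds on $N-0.5G$ and $N-0.4G$ are linear in $\chi$, and the worst cases are
$\chi=-1$ and $\chi=1$, respectively. Using $p_1=1-p_2-p_3$ and Eq.~(\ref{eq:Ubound}), we find
\begin{align}
N-0.5\,G&\le-0.374+6.94\,p_2-0.82\,p_3<-0.06,\label{eq:upper}\\
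N-0.4\,G&\ge0.033+2.91\,p_2-0.87\,p_3>0.02.\label{eq:lower}
\end{align}
As a result, for all phases and all values of the remaining lepton angles,
\begin{equation}
\boxed{0.40<\bar R_1<0.50 .}
\label{eq:main}
\end{equation}

To bound $R_1$ itself we use the lepton relations of Ref.~\cite{MM2},
$s_{13}^{eR}=-s_{12}^{eL}m_\mu/m_\tau$ and $s_{12}^{eR}=s_{23}^{eL}s_{12}^{eL}$, where $s_{ij}$ are the sines of the
mixing angles. With $m_\mu/m_\tau=0.059$ and the range $|s_{13}^{eR}|\le2\lambda^3$ adopted there, they imply
\begin{equation}
|(L_e)_{11}|\ge0.932,\qquad|(R_e)_{11}|\ge0.932 .
\label{eq:lep}
\end{equation}
The first component of Eq.~(\ref{eq:vud}) has modulus at least $1.841$, and the other two have
total norm at most $0.741$. For $\bm g_d$, the second component is at most
$\sin(\theta_C+\vartheta)+\sin\vartheta<0.316$. Since $|\bm g_d|^2\ge3.736$, its first component exceeds $1.906$.
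Thus
\begin{align}
\Gamma_{p\to\pi^0e^c}\ge{}& r^2(0.932\times1.906-0.363\times0.316)^2\nonumber\\
&+(0.932\times1.841-0.363\times0.741)^2>5.18 .
\end{align}
Equation (\ref{eq:N}) gives $N\le3.98$, and $R_1\ge\bar R_1$ by definition. Therefore
\begin{equation}
\boxed{0.40<R_1<0.77 .}
\label{eq:R1}
\end{equation}

We have two comments on these results.
First, $\bar R_1$ hardly depends on the $X''$ mass. For $0\le\beta\le2$, Eq.~(\ref{eq:upper})
remains valid. In $N-0.4G$, the second components contribute at least
$(0.9-0.4)(1+\beta)^2p_2\ge0.5p_2$, in place of the $4.67p_2$ used in Eq.~(\ref{eq:lower}).
This gives $N-0.4G>-0.09$. Since $G>7.57$, we have $0.38<\bar R_1<0.50$ in this whole range.
The range includes $\beta=0.8$, which corresponds to the second set of VEVs in Ref.~\cite{MM2}.

Second, the kaon modes do depend on the $X''$ mass. We have $r^2|\bm g_s|^2\le1.38$, and Eq.~(\ref{eq:v}) gives
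\begin{equation}
|\Pi\bm v_{us}|^2\le(2|U_{1s}|+0.092|U_{3s}|)^2+(1+\beta)^2|U_{2s}|^2+|U_{3s}|^2
\le1.42+0.59\,\beta(2+\beta),
\end{equation}
where we used unitarity and Eq.~(\ref{eq:Ubound}). Hence
\begin{equation}
\bar R_2\le0.181+0.039\,\beta(2+\beta).
\label{eq:R2}
\end{equation}
Given this flavor structure, $\bar R_2>0.181$ requires $X''$ exchange and puts an upper bound on $M_{X''}/M_X$.
The value of $\bar R_2$ still depends on the $\mu$--$\tau$ mixing.
Appendix~\ref{app:R2} gives the estimate $\bar R_2\simeq0.21$--$0.38$ for $\beta=2$, which needs
further assumptions and is not a strict bound.

\subsection{Identification of GUT models}
We now leave the texture (\ref{eq:Y}). The vectors $\bm D_k$ are arbitrary, and the light $\fb$ fields may contain any
admixture of $\fb'$ fields. The 1--2 mixing of $R_e$ and all phases are also arbitrary.
Define $\cos\theta_x=|z_x|$ and $\bm f=(\bm w,0)$. We consider the conditions
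\begin{equation}
{\rm(i)}\ \ \sin\theta_u\le2\lambda=0.44,\qquad{\rm(ii)}\ \ |(1-\Pi)\bm f|\le2\lambda=0.44 .
\end{equation}
In the basis $R_u=1$ of Ref.~\cite{MM1}, they state that the $O(1)$ coefficients of
$(L_u)_{21}$ and $(L_e)_{13}$ are at most 2. Condition (i) and Eq.~(\ref{eq:g}) give
\begin{equation}
G\ge r^2|\bm g_d|^2\ge r^2(1.562+2|z_d|^2).
\label{eq:Gmin}
\end{equation}

In $SU(5)$ we have $N\le|z_d|^2\le1$. Condition (i) alone therefore implies
\begin{equation}
\boxed{\bar R_1\le\frac1{3.562\,r^2}<0.251\qquad(SU(5)).}
\label{eq:SU5}
\end{equation}
This bound is nearly attained. For $\sin\theta_u=0.44$, $\theta_d=\theta_u-\theta_C$ and $\bm\ell_\tau=\bm D_d$,
Eq.~(\ref{eq:Rbar}) gives $0.245$.

In $SO(10)$, write $\bm D_d=p\bm f+\bm D_\perp$ with $\bm D_\perp\perp\bm f$, and put $n=|\bm D_\perp|$.
Then $|p|^2+n^2=1$, and $\bm a_d=p\bm w+\bm a_\perp$ with $|\bm a_\perp|\le n$.
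Equation (\ref{eq:gv}) becomes
\begin{equation}
\bm v_{xd}=z_x^*(A_x\bm f+\bm D_\perp),\qquad A_x=(1+\alpha)p+\alpha\ip{\bm x/z_x}{\bm a_\perp}.
\end{equation}
Let $A=|A_d|$ and $t=\tan\theta_d$. Since $\theta_d\le\theta_u+\theta_C$, we have $t\le0.813$.
From $\alpha\le1$ and Eq.~(\ref{eq:wedge}),
\begin{equation}
N\le|z_d|^2(A^2+n^2),\qquad A\le2|p|+tn,\qquad
|A_u|\ge A-\frac{s_C\,n}{|z_uz_d|}\ge A-0.323\,n .
\label{eq:three}
\end{equation}
By condition (ii), the unit vector $\Pi\bm f/|\Pi\bm f|$ has a component of at least $0.898$ along $\bm f$,
and of at most $0.44$ orthogonal to it. Projecting $\bm v_{ud}$ on this vector, we obtain
\begin{equation}
|\Pi\bm v_{ud}|\ge|z_u|\,(0.898|A_u|-0.44\,n)\ge0.898\,|z_u|\,(A-0.82\,n).
\label{eq:proj}
\end{equation}

Define $P=3.99+1.75t^2$ and $Q=0.65(1+t^2)$. Equation (\ref{eq:Gmin}) implies
$r^2|\bm g_d|^2\ge|z_d|^2P\,(|p|^2+n^2)$.
If $n\ge A$, this is at least $\frac P2|z_d|^2(A^2+n^2)$, so $G\ge1.99N$.
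If $n<A$, both $A-tn$ and $A-0.82n$ are positive, and Eqs.~(\ref{eq:three}) and (\ref{eq:proj}) give
\begin{equation}
\frac{G-1.48N}{|z_d|^2}\ge\frac P4(A-tn)^2+Pn^2+Q(A-0.82n)^2-1.48(A^2+n^2).
\end{equation}
The right-hand side is $M_{11}A^2-2M_{12}An+M_{22}n^2$, where
\begin{align}
M_{11}&=0.1675+1.0875t^2,\qquad M_{22}=2.947+3.1846t^2+0.4375t^4,\nonumber\\
M_{12}&=0.533+0.9975t+0.533t^2+0.4375t^3 .
\end{align}
Expanding the determinant and rounding each coefficient down, we find for $t\ge0$
\begin{align}
M_{11}M_{22}-M_{12}^2\ge{}&(0.20-1.07t+1.5t^2)+t^2(0.67-1.53t+t^2)\nonumber\\
&+t^4(1.37-0.47t+0.28t^2).
\end{align}
Each bracket has a negative discriminant, so the quadratic form is positive definite.
Under conditions (i) and (ii), and for any $X'$ mass, we conclude that
\begin{equation}
\boxed{\bar R_1\le\frac1{1.48}<0.68\qquad(SO(10)).}
\label{eq:SO10}
\end{equation}

A weaker bound holds without condition (ii), that is, for arbitrary mixings of the $\fb$ fields.
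With $Z=|z_d|^2$, Eq.~(\ref{eq:three}) gives
$N\le4Z|p|^2+n^2+4\sqrt{Z(1-Z)}\,|p|n$. The last term is at most $\frac43(1-Z)|p|^2+3Zn^2$, so
$N\le\frac43(1+2Z)$. Equation (\ref{eq:Gmin}) then yields $\bar R_1\le4/(3.562\,r^2)<1.002$.

The criterion $\bar R_1>0.68$ reaches $E_6$ points which satisfy neither $R_1>1$ nor $R_2>0.3$.
For example, take $\alpha=1$, $\beta=2$ and $L_u=R_u=R_e=1$. In the basis $(\fb_1,\fb_1',\fb_2)$, let
\begin{equation}
\begin{aligned}
\bm D_d&=(0.6,0.8,0),&\bm D_s&=(0.64,-0.48,0.6),\\
\bm\ell_e&=(0.8,0.36,-0.48),&\bm\ell_\mu&=(-0.6,0.48,-0.64).
\end{aligned}
\end{equation}
Conditions (i) and (ii) hold. We have $\bm v_{ud}=\bm v_{dd}/c_C=(1.2,2.4,0)$ and
$\bm v_{us}=(1.28,-1.44,0.6)$. Equation (\ref{eq:widths}) gives $R_1=0.90$ and $R_2=0.29$, while $\bar R_1=0.87$.

\section{Discussion and Summary}
We have shown that three scale-independent relations fix the right-handed down quark mixings of the
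$E_6\times SU(2)_F\times U(1)_A$ model from measured quantities.
This leads to $0.40<\bar R_1<0.50$, and to $0.40<R_1<0.77$ in the lepton range of Ref.~\cite{MM2}, with CP phases included.
We have also shown that $\bar R_1>0.251$ excludes $SU(5)$ under condition (i), and that $\bar R_1>0.68$ excludes
$SO(10)$ under conditions (i) and (ii). None of these statements needs a hadron matrix element.

The $E_6\times SU(2)_F$ model is thus always separated from $SU(5)$. On the other hand, it never reaches $R_1>1$
or $\bar R_1>0.68$. Observing $\bar R_1>0.68$ would select $E_6$ among the three groups and would
exclude this flavor structure at the same time. Within the model, $X''$ must be sought in the kaon modes through Eq.~(\ref{eq:R2}).

Our results have the following limits.
Equation (\ref{eq:rel}) is a set of necessary conditions. We have not shown that the original nine real parameters and two phases
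can fit all fermion masses, and imposing their other relations can only shrink the allowed region,
possibly to nothing. Like Ref.~\cite{MM2}, we have omitted finite threshold corrections and
higher-dimensional terms in the K\"ahler potential.
A comparison with precise data should restore the $O(\lambda^2)$ terms and the
$O(m_\mu/m_p)$ corrections to the muon modes \cite{Yoo}. Newer matrix elements \cite{Yoo} would rescale
$\bar R_2$ through $\omega$.

The matrix $R_d$ also governs the flavor changing processes induced by the $D$-terms of this model \cite{MMS}.
Equation (\ref{eq:U0}) can be used to sharpen those predictions as well.

\appendix
\section{The diagonalizing matrix for nonzero $m_d$}
\label{app:U}
Here we derive Eq.~(\ref{eq:Ubound}).

Equation (\ref{eq:C}) and the Cauchy-Schwarz inequality give
$|U_{3d}|\le\sqrt{t_C^2+0.05^2}+0.05\,t_C<0.25$.
Write $(|U_{3s}|,|U_{3b}|)=\varrho(\sin\psi,\cos\psi)$, where $0.968\le\varrho\le1$.
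Equation (\ref{eq:A}) implies
\begin{equation}
\varrho\sqrt{1+k_1^2}\;|\sin(\psi-\arctan k_1)|\le0.25\,k_3 .
\end{equation}
Hence $39.4^\circ\le\psi\le44.3^\circ$, so that $0.61\le|U_{3s}|\le0.70$ and $|U_{3b}|\ge0.692$.

Next we bound $\sigma=\hat Y_{22}/\hat Y_{23}$, in units $|V_{cb}|m_b=1$.
The matrix $H=\hat Y\hat Y^\dagger=V^*m^2V^T$ is known, and $H_{22}=|\hat Y_{22}|^2+|\hat Y_{23}|^2=1.186$.
The two zeros give $|H_{12}|^2=|\hat Y_{12}\hat Y_{22}|^2\le H_{11}|\hat Y_{22}|^2$. Therefore
\begin{equation}
\frac{|\sigma|^2}{1+|\sigma|^2}\ge\frac{|H_{12}|^2}{H_{11}H_{22}}
=\frac{|k_1e^{-i\delta_{KM}}+k_2-k_3k_4|^2}{(1+k_1^2+k_3^2)(1+k_2^2+k_4^2)}=0.595,
\end{equation}
so $|\sigma|\ge1.21$ and $|\hat Y_{22}|\ge0.839$. From Eq.~(\ref{eq:A}),
\begin{equation}
|\hat Y_{23}|=|(1-k_1k_2e^{-i\delta_{KM}})U_{3b}-(k_2k_3+k_4)U_{3d}|
\ge0.911\times0.692-0.099\times0.25>0.605,
\label{eq:Y23}
\end{equation}
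so $|\sigma|\le1.50$.

The $(2,d)$ entry of $\hat YU=V^*m$ gives
\begin{equation}
|U_{2d}+U_{3d}/\sigma|=k_4/|\hat Y_{22}|\le0.006 .
\label{eq:U2d}
\end{equation}
Thus $|U_{2d}|\le0.213$. By unitarity, $|U_{1d}|\ge0.944$ and $|U_{1s}|\le0.33$.
Equation (\ref{eq:C}) now gives $|\Delta|\le0.025$ and $|U_{3d}|\ge0.193$, and
Eq.~(\ref{eq:U2d}) gives $|U_{2d}|\ge0.122$.
Finally, $|U_{1s}|^2+|U_{1b}|^2=p_2+p_3\ge0.052$, and Eq.~(\ref{eq:B}) yields
$|U_{1s}|\ge(\sqrt{0.052}-k_4)/\sqrt{1+k_2^2}>0.20$.

To see that solutions exist, choose as the first row of $U$ any unit vector obeying Eq.~(\ref{eq:B}).
Since $H_{12}\ne0$, Eq.~(\ref{eq:A}) and unitarity fix the other two rows up to phases, and they depend
continuously on this choice. We always have $|\hat Y_{12}/\hat Y_{22}|\le H_{11}/|H_{12}|<0.17$ and
$|\hat Y_{33}|\le m_b$. As the first row varies, $|\hat Y_{31}|$ runs from $0$ to more than $0.39\,m_b$.
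Hence $|\hat Y_{12}\hat Y_{33}|=|\hat Y_{22}\hat Y_{31}|$ for some choice. Rephasing the first row then
gives the last relation in Eq.~(\ref{eq:rel}).

\section{An estimate of $\bar R_2$ (in leading order)}
\label{app:R2}
In this appendix we set $\beta=2$ and $m_d=m_e=\vartheta=0$.
We assume that the equalities of $\sigma$ and of $\xi$ between $Y_d$ and $Y_e$ hold at low energy.
The first is broken by gauge running above $v_c$. The second is the relation
$s_{23}^{dL}=s_{23}^{eR}$ used in Ref.~\cite{MM2}.

We take $\sigma>0$ by rephasing $\fb_1'$. Equations (\ref{eq:U0}), (\ref{eq:U2d}) and (\ref{eq:Y23})
give $\sigma=1.30$ and $|\xi|=26.2$. Let $\bm n=(n_2,n_3)$ be the unit vector in the $(\fb_1',\fb_2)$ plane
orthogonal to $\bm\ell_\tau$. Applying the second row of $Y_e^T$ to $\bm n$ and dividing by the norm of the third
row, we find
\begin{equation}
K\equiv|\sigma n_2+n_3|\,|n_2|\simeq|\xi|\,\frac{m_\mu}{m_\tau}\,|(L_e)_{11}(R_e)_{11}|\ge1.34,
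\label{eq:K}
\end{equation}
where Eq.~(\ref{eq:lep}) was used. Let $\zeta$ be the angle between $\bm n$ and
$\bm n_0=(0.947,0.321)$, the bisector of $(\sigma,1)$ and $(1,0)$. The inequality of arithmetic and geometric means gives
$2K\le\sqrt{1+\sigma^2}+\sigma\cos2\zeta$, so $\zeta\lesssim18.5^\circ$.

The last two components of $\bm v_{us}$ form the vector $\bm h=(3U_{2s},U_{3s})$, with $|\bm h|^2=5.02$.
The $(2,s)$ entry of $\hat YU=V^*m$ gives $|\sigma U_{2s}+U_{3s}|=0.650$, and hence
${\rm Re}\,(U_{2s}U_{3s}^*)=-0.333$. The angle between $\bm h$ and $\bm n_0$ is then $32.6^\circ$, so
$2.0\lesssim|\ip{\bm n}{\bm h}|^2\lesssim4.7$. In this limit $r^2|\bm g_s|^2=1.29$ and $8.0\le G\le8.3$. Therefore
\begin{equation}
\bar R_2=\omega\,\frac{1.29+4|U_{1s}|^2+|\ip{\bm n}{\bm h}|^2}{G}\simeq0.21\text{--}0.38 .
\end{equation}

This estimate is fragile. Since $K\le1.47$, a 10\% increase of the right-hand side of Eq.~(\ref{eq:K}) would leave
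no solution at this order, and top quark loops can change $\xi$ by about that much.
For this reason Eq.~(\ref{eq:K}) is not used in any bound of the main text.

\end{document}
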